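\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{Le}{Lemma}
\newtheorem{ThS}{Theorem}
\newenvironment{pf}{\par\noindent{\bf Proof.} }%
  {\hspace*{\fill}\rule{2mm}{2mm}\par\medskip}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Proof of the Hardness of Empire Colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the results of McGrae and Zito on colouring,
with $s$ colours, maps whose empires have $r \geq 2$ countries each.
The problem is NP-hard on trees if $3 \leq s \leq 2r-1$, on planar
graphs if $3 \leq s \leq 6r-4$, and on linear forests if
$3 \leq s < 2r-\sqrt{2r+\frac14}+\frac32$. The first two results come
from one reduction, in which each edge of an arbitrary graph is replaced
by a complete graph with a split vertex. The third takes a degree
reduction and one Euler tour. Apart from textbook graph theory, these
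proofs assume only that ordinary $s$-colouring is NP-hard. The first
reduction also yields the corresponding result for graphs of thickness
$r$, and both the planar range and the thickness range are slightly
extended.
\end{abstract}

\section{Introduction}

Fix positive integers $r$ and $s$. An {\em $r$-empire graph} is a planar
graph $G$ whose vertices are divided into classes of size $r$, called
{\em empires}. Two distinct empires are {\em adjacent} if some edge of
$G$ joins them, and this relation defines the {\em reduced graph} $R(G)$
on the set of empires. The problem $s$-COL$_r$ is to decide, given $G$
and its empires, whether $R(G)$ has a proper colouring with $s$ colours.

The question goes back to Heawood \cite{He}, who showed that $6r$ colours
are always enough. Jackson and Ringel \cite{JR} (see also \cite{We})
proved that this number is best possible for each $r \geq 2$. For trees
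the corresponding number is $2r$ \cite{MZ08}.

The complexity of the problem was studied by McGrae and Zito \cite{MZ}.
For $r \geq 2$ and $s \geq 3$ they proved NP-hardness on linear forests
when $s < 2r-\sqrt{2r+\frac14}+\frac32$, on trees when $s<2r$, and on
planar graphs when $s \leq 6r-4$ (when $s \leq 6$, if $r=2$). In the last
range they also showed that it is NP-hard to $s$-colour graphs of
{\em thickness} $r$, the thickness being the least number of planar
graphs into which the edges can be partitioned. Their argument encodes
satisfiability in an intermediate class of formula graphs. The truth,
variable and clause parts of these graphs are then simulated with several
families of gadgets, one of which is extracted from the details of Beineke
and Harary's decomposition of the complete graph \cite{BH}. The case $s=3$
needs reductions of its own. We know of no simpler published proof.

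In this paper we prove all these results directly from ordinary graph
colouring, in the same way for every $s \geq 3$. As a by-product, the
planar range grows to $s \leq 8$ for $r=2$ and to $s \leq 6r-3$ for
$r \geq 3$.

The idea is the following. If a vertex of $K_{s+1}$ is split into two
vertices $x$ and $y$, the resulting graph constrains an $s$-colouring
exactly as an edge $xy$ would. This graph is the reduced graph of a forest,
or of a planar graph, in which {\em $x$ and $y$ lie in different
components}. So when we substitute it for every edge of a graph $H$, the
constraints of $H$ survive but its cycles do not. What is left is a
collection of small pieces, each hanging from one vertex of $H$.

Several ingredients are classical. Replacing an edge by a split clique is
an operation used in the theory of critical graphs by Dirac, Haj\'os,
Gallai and Ore (see \cite{KY} for its history). Our planar gadget uses
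Walecki's Hamiltonian cycles \cite{Lu}, which also appear in \cite{MZ}, and
its division into three classes is inspired by \cite{BH}. Large families of
mutually adjacent empires are not new; what we need is the position of $x$
and $y$. The degree reduction for linear forests is essentially that of
Emden-Weinert, Hougardy and Kreuter \cite{EHK}. Euler tours are used to
split vertices in \cite{GW}, and inside the gadgets of \cite{MZ}. All these
constructions are given in full below. The contribution here is to separate
the two ends of the simulated edge, and to do so with small explicit
gadgets.

Section \ref{easy} recalls why the easy cases are easy. Section \ref{red}
contains the reduction and Section \ref{gad} the two gadgets for it.
Sections \ref{paths}, \ref{trees} and \ref{planar} treat linear forests,
trees and planar graphs in turn.

We write $s$-COL for ordinary $s$-colourability, which is NP-hard for every
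fixed $s \geq 3$ \cite{GJ}, and $\leq_p$ for polynomial-time reducibility.
A class of graphs in parentheses restricts the instances. Empires with
fewer than $r$ vertices will be tacitly filled up with isolated vertices.
We use two standard facts about {\em gluing}. The union of two forests that
share at most one vertex is a forest. The union of two planar graphs whose
intersection is empty, a single vertex or a single edge is planar.

\section{Algorithms}
\label{easy}

The positive results of \cite{He,MZ08,MZ} have a common proof, which we
include for completeness.

\begin{ThS}
\label{positive}
The problem {\rm $s$-COL$_r$} is solvable in polynomial time if
$s \leq 2$, if $s \geq 6r$, on forests if $s \geq 2r$, and on graphs all of
whose induced subgraphs have average degree at most $s/r$.
\end{ThS}
\begin{pf}
For $s \leq 2$, test whether $R(G)$ is edgeless or bipartite, as
appropriate. For $s \geq 3$, keep deleting vertices of degree less than $s$
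from $R(G)$. This does not affect $s$-colourability. Suppose that a
non-empty graph $R'$ remains. Its minimum degree is at least $s$, and its
average degree is at most $r$ times that of the subgraph of $G$ induced by
the remaining empires. Planar graphs have average degree below 6 and forests
below 2, so this is impossible in the second and third cases, where the
answer is therefore always yes. In the fourth case $R'$ is $s$-regular, and
by Brooks' theorem \cite{Br} it is $s$-colourable exactly when none of its
components is $K_{s+1}$.
\end{pf}

\section{The Reduction}
\label{red}

A {\em split clique} consists of a copy of $K_s$ and two further,
non-adjacent vertices $x$ and $y$, its {\em terminals}. Each vertex of the
$K_s$ is joined to exactly one terminal, and neither terminal is isolated.
To {\em substitute} a graph with terminals $x,y$ into a graph $H$ is to
replace each edge $uv$ of $H$ by a new copy of that graph, with $x=u$ and
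$y=v$ (the ends being taken in either order).

\begin{Le}
\label{split}
Substituting a split clique into $H$ gives a graph that is $s$-colourable if
and only if $H$ is.
\end{Le}
\begin{pf}
It suffices to show that a choice of colours for $x$ and $y$ extends to the
split clique exactly when the two colours differ. The $K_s$ uses all $s$
colours. Its vertex with the colour of $x$ is not adjacent to $x$, so it is
adjacent to $y$, and hence $x$ and $y$ have different colours. Conversely,
if they do, give the colour of $x$ to a neighbour of $y$, the colour of $y$
to a neighbour of $x$, and the other $s-2$ colours to the other $s-2$
vertices.
\end{pf}

An {\em $(s,r)$-gadget} is a graph with two terminals $x,y$, whose other
vertices are divided into $s$ empires of size at most $r$ in such a way that
the following hold.
\begin{enumerate}
\item[{\bf D1}] Every two of the empires are adjacent.
\item[{\bf D2}] Each empire has an edge to exactly one of the terminals, and
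neither terminal is isolated.
\item[{\bf D3}] The terminals lie in different components.
\end{enumerate}
If we delete some empires, keeping one next to each terminal, we obtain an
$(s',r)$-gadget for any $s'$ with $2 \leq s' \leq s$.

\begin{ThS}
\label{reduction}
If a planar $(s,r)$-gadget exists, then
{\rm $s$-COL $\leq_p$ $s$-COL$_r$}. If the gadget is a forest, then so is
every instance produced by the reduction.
\end{ThS}
\begin{pf}
Given $H$, let $G$ be obtained by substituting the gadget into $H$. Each copy
of the gadget keeps its own $s$ empires, and each vertex of $H$ forms an
empire by itself. By {\bf D1} and {\bf D2}, $R(G)$ is the result of
substituting a split clique into $H$. By Lemma \ref{split} it is
$s$-colourable if and only if $H$ is.

Now build $G$ from the edgeless graph on $V(H)$ by adding the components of
the copies one at a time. By {\bf D3}, each of them shares at most one vertex
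with the graph built so far. Thus $G$ is planar, and it is a forest if the
gadget is.
\end{pf}

\section{Gadgets}
\label{gad}

\paragraph{Forest Gadgets.}
Here a union of stars, attached to the terminals by their centres, is enough.

\begin{ThS}
\label{forest}
For $r \geq 2$ there is a $(2r-1,r)$-gadget which is a forest.
\end{ThS}
\begin{pf}
Index the empires by $\Z_{2r-1}$. For each $i$ take a star with its centre in
empire $i$ and one leaf in each of the empires $i+1,\ldots,i+r-1$. Every
empire then contains one centre and $r-1$ leaves. Any two distinct residues
differ by one of $\pm 1,\ldots,\pm(r-1)$, which gives {\bf D1}. Join $x$ to
one centre and $y$ to all the others. The result is a forest satisfying
{\bf D2} and {\bf D3}.
\end{pf}

\paragraph{Planar Gadgets.}
Let $n \geq 1$ and $S = \Z_{2n} \cup \{\infty\}$. For $0 \leq i < n$,
Walecki's cycle $C_i$ visits the elements of $S$ in the order
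\[
\infty,\; i,\; i+1,\; i-1,\; i+2,\; i-2,\; \ldots,\; i+n,\; \infty .
\]
We need two properties of these cycles.
\begin{enumerate}
\item[{\bf W1}] Every two elements of $S$ are adjacent on some $C_i$.
\item[{\bf W2}] There are edges $e_i$ of $C_i$, for $0 \leq i<n$, that form a
perfect matching of $\Z_{2n}$.
\end{enumerate}
For {\bf W1}, note that $C_i$ joins $\infty$ to $i$ and $i+n$, and that its
other edges are precisely the pairs with sum $2i$ or $2i+1$. For {\bf W2},
the successive steps of $C_0$ within $\Z_{2n}$ are $+1,-2,+3,\ldots$, so the
$n$th of them is an edge $\{a,a+n\}$. Take $e_i=\{a+i,a+i+n\}$.

\begin{ThS}
\label{plane}
For $r \geq 2$ there is a planar $(6r-4,r)$-gadget.
\end{ThS}
\begin{pf}
Put $n=r-1$. We begin with $6n+3$ empires, named $(j,a)$ for $j \in \Z_3$ and
$a \in S$, and proceed in three steps.
\begin{enumerate}
\item Take a triangle $xp_0p_1$ and a disjoint edge $yp_2$, and place $p_j$ in
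empire $(j+1,\infty)$. Write $t_0=t_1=x$ and $t_2=y$, so that $t_jp_j$ is an
edge for each $j$.
\item For each $j \in \Z_3$ and $0 \leq i<n$ do the following. Take a new copy
of $C_i$, placing its vertex $a$ in empire $(j,a)$. Add two new {\em apexes},
in empires $(j+1,i)$ and $(j+1,i+n)$, each joined to the whole of this cycle.
Join both ends of its edge $e_i$ to both $t_j$ and $p_j$.
\item Delete empire $(0,\infty)$.
\end{enumerate}
There remain $6n+2=6r-4$ empires. Each has $n$ vertices on cycles and one
more, which is an apex or some $p_j$. So each has size $r$.

A cycle with its two apexes is planar: draw one apex inside and one outside.
Each round of step 2 glues a $K_4$ to the current graph along $t_jp_j$, and
then glues such a planar piece to the $K_4$ along $e_i$. Hence the graph is
planar. The two components of step 1 are never joined, which gives {\bf D3}.

By {\bf W1}, $(j,a)$ is adjacent to $(j,b)$ whenever $a \neq b$. Every other
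pair of empires can be written as $(j,a)$, $(j+1,b)$. If $b \neq \infty$, they
are adjacent through the apex in $(j+1,b)$. If $b=\infty$ and $a \neq \infty$,
they are adjacent through $p_j$, by {\bf W2}. If $a=b=\infty$, the only such
pair left after step 3 is $(1,\infty)$, $(2,\infty)$, and it is joined by
$p_0p_1$. This proves {\bf D1}.

Finally, by {\bf W2}, $y$ has edges to exactly the empires $(2,a)$ with
$a \neq \infty$. Likewise $x$ has edges to exactly the empires $(0,a)$ and
$(1,a)$ with $a \neq \infty$ and, in its triangle, to $(1,\infty)$ and
$(2,\infty)$. This proves {\bf D2}.
\end{pf}

\section{Linear Forests}
\label{paths}

Let LFOREST be the class of disjoint unions of paths. For this class we first
bring all degrees down to $2r$, following \cite{EHK}, and then unroll the
whole graph along an Euler tour.

\begin{ThS}
\label{Paths}
If $r \geq 2$ and $3 \leq s < 2r-\sqrt{2r+\frac14}+\frac32$, then
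{\rm $s$-COL$_r$(LFOREST)} is {\rm NP}-hard.
\end{ThS}
\begin{pf}
Put $q=2r-s+1$. The hypothesis reads $\sqrt{2r+\frac14}<q+\frac12$, so
$q \geq 1$ and $q+s-1=2r<q^2+q$. Therefore $s \leq q^2$ and $s \leq 2r$.

Let $H$ be an instance of $s$-COL. As long as some original vertex $v$ has
degree at least $s$, do the following. Create vertices $v_1,\ldots,v_q$.
Detach $s$ edges from $v$ and attach them to these new vertices instead, at
most $q$ to each. Then add a new $K_{s-1}$, and join all its vertices to all
of $v,v_1,\ldots,v_q$.

In an $s$-colouring, $v,v_1,\ldots,v_q$ must all take the colour missing from
the $K_{s-1}$, and any common colour extends to the $K_{s-1}$. So the step
does not affect $s$-colourability. It lowers the degree of $v$ by one, leaves
the other old degrees unchanged, and creates only vertices of degree at most
$s-1+q=2r$. It neither splits a component nor creates one. After at most
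$2|E(H)|$ steps we reach a graph $H'$ of maximum degree at most $2r$, in which
each component contains an original vertex, whose degree is less than
$s \leq 2r$.

Add a vertex $\omega$, joined to each vertex $u$ of $H'$ by $2r-\deg(u)$
parallel edges. This multigraph is connected. All vertices other than $\omega$
have degree $2r$, so $\omega$ has even degree too. Take an Euler tour from
$\omega$ to $\omega$, and regard it as a path with a separate vertex for each
visit. Delete the visits to $\omega$, and let the $r$ visits to each other
vertex form an empire. We obtain, in polynomial time, a linear forest whose
reduced graph is $H'$.
\end{pf}

\section{Trees}
\label{trees}

Let TREE be the class of trees. All that is left to do here is to make a
forest connected.

\begin{ThS}
\label{Trees}
Let $r \geq 2$. Then {\rm $s$-COL$_r$(TREE)} is {\rm NP}-hard if
$3 \leq s \leq 2r-1$, and solvable in polynomial time for all other $s$.
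\end{ThS}
\begin{pf}
Theorem \ref{positive} covers the easy cases. For $3 \leq s \leq 2r-1$,
Theorems \ref{reduction} and \ref{forest} give NP-hardness on forests (with
all empires filled up to size $r$). Suppose that $u$ and $v$ lie in different
components of such a forest. Add a new empire, consisting of one vertex joined
to $u$ and $v$, and $r-1$ leaves joined to $u$. This gives a forest with one
component fewer. The new empire is adjacent to at most two others and
$s \geq 3$, so colourability is unaffected. Repeat until the forest is a tree.
\end{pf}

\section{General Planar Graphs}
\label{planar}

\begin{ThS}
\label{Planar}
Let $r \geq 2$. Then {\rm $s$-COL$_r$} is {\rm NP}-hard if
$3 \leq s \leq 6r-4$, and solvable in polynomial time if $s \leq 2$ or
$s \geq 6r$.
\end{ThS}
\begin{pf}
Hardness follows from Theorems \ref{reduction} and \ref{plane}, and the rest
is in Theorem \ref{positive}.
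\end{pf}

The same substitution applies to graphs of given thickness. For this result
alone we quote the thickness of the complete graph, as is also done in
\cite{MZ}: for $m \neq 9,10$, the graph $K_m$ has thickness
$\lfloor (m+7)/6 \rfloor$ \cite{BH,AG} (see the survey \cite{MOS}). Only this
value is used, and no property of the decomposition.

\begin{ThS}
\label{thick}
Let $r=2$ and $3 \leq s \leq 7$, or let $r \geq 3$ and $3 \leq s \leq 6r-3$.
Then {\rm $s$-COL} is {\rm NP}-hard on graphs of thickness $r$, even if a
partition into $r$ planar graphs is supplied. Consequently {\rm $s$-COL$_r$}
is {\rm NP}-hard as well.
\end{ThS}
\begin{pf}
The quoted formula, applied to $K_8$ or $K_{6r-2}$, shows that the edges of
$K_{s+1}$ can be partitioned into $r$ planar layers, some possibly empty. Fix
a vertex $z$, and number the layers so that layer 1 has an edge at $z$. If it
has all of them, move one to layer 2, where it is a pendant edge. Now split
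$z$ into a vertex $x$, which takes its edges in layer 1, and a vertex $y$,
which takes the others. This is a split clique in which each layer touches at
most one terminal.

Substitute it into an instance $H$ of $s$-COL, and let the $i$th layer of the
result be the union of all copies of layer $i$. Each copy meets the others in
at most one vertex, so this union is planar. By Lemma \ref{split} we have an
equivalent instance of thickness at most $r$. To make the thickness exactly
$r$, add a disjoint copy of a fixed bipartite graph of thickness $r$. One
exists because $K_{m,m}$ has unbounded thickness, by Euler's formula, and
deleting an edge lowers the thickness by at most one.

For the last claim, take the disjoint union of the $r$ layers, and let the $r$
copies of each vertex form an empire.
\end{pf}

Theorems \ref{Planar} and \ref{thick} leave $s$-COL$_r$ unresolved only for
$s \in \{9,10,11\}$ when $r=2$, and for $s \in \{6r-2,6r-1\}$ when
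$r \geq 3$. Better gadgets may reduce this list, but they cannot reach
$s=6r-1$. For that value a gadget needs at least $\binom{s}{2}+s=3rs$ edges on
at most $rs+2$ vertices, whereas a planar graph of this order with two
non-trivial components has at most $3(rs+2)-10$ edges. A full dichotomy for
planar graphs will therefore require another reduction, or an algorithm.

\begin{thebibliography}{99}

\bibitem{AG}
V.~B. Alekseev and V.~S. Gonchakov.
The thickness of an arbitrary complete graph.
{\em Matematicheskii Sbornik}, 101(143):212--230, 1976.

\bibitem{BH}
L.~W. Beineke and F.~Harary.
The thickness of the complete graph.
{\em Canadian Journal of Mathematics}, 17:850--859, 1965.

\bibitem{Br}
R.~L. Brooks.
On colouring the nodes of a network.
{\em Proceedings of the Cambridge Philosophical Society}, 37:194--197, 1941.

\bibitem{EHK}
T.~Emden-Weinert, S.~Hougardy, and B.~Kreuter.
Uniquely colourable graphs and the hardness of colouring graphs of large girth.
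{\em Combinatorics, Probability and Computing}, 7(4):375--386, 1998.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
{\em Computers and Intractability}. Freeman, 1979.

\bibitem{GW}
J.~R. Griggs and D.~B. West.
Extremal values of the interval number of a graph.
{\em SIAM Journal on Algebraic and Discrete Methods}, 1(1):1--7, 1980.

\bibitem{He}
P.~J. Heawood.
Map colour theorem.
{\em Quarterly Journal of Pure and Applied Mathematics}, 24:332--338, 1890.

\bibitem{JR}
B.~Jackson and G.~Ringel.
Solution of Heawood's empire problem in the plane.
{\em Journal f\"ur die Reine und Angewandte Mathematik}, 347:146--153, 1984.

\bibitem{KY}
A.~Kostochka and M.~Yancey.
A Brooks-type result for sparse critical graphs.
{\em Combinatorica}, 38:887--934, 2018. arXiv:1408.0846.

\bibitem{Lu}
E.~Lucas.
{\em R\'ecr\'eations Math\'ematiques}, volume II. Gauthier-Villars, 1892.

\bibitem{MZ08}
A.~R. McGrae and M.~Zito.
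Colouring random empire trees.
In {\em MFCS 2008}, volume 5162 of {\em Lecture Notes in Computer Science},
pages 515--526. Springer, 2008.

\bibitem{MZ}
A.~R.~A. McGrae and M.~Zito.
The complexity of the empire colouring problem.
arXiv:1109.2162, 2011.

\bibitem{MOS}
P.~Mutzel, T.~Odenthal, and M.~Scharbrodt.
The thickness of graphs: a survey.
{\em Graphs and Combinatorics}, 14:59--73, 1998.

\bibitem{We}
W.~Wessel.
A short solution of Heawood's empire problem in the plane.
{\em Discrete Mathematics}, 191:241--245, 1998.

\end{thebibliography}
\end{document}
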